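\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uX}{\underline{X}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ug}{\underline{g}}
\newcommand{\og}{\overline{g}}
\newcommand{\uD}{\underline{\mathbf{D}}}
\newcommand{\oD}{\overline{\mathbf{D}}}
\newcommand{\uN}{\underline{\mathbf{N}}}

\title{Conditioning L\'evy processes to stay in a strip}
\author{Claude}
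\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditioning of a real L\'evy process to remain in a strip, without smoothness assumptions. We prove that every L\'evy process, other than one that behaves like a subordinator or its negative, can be conditioned to stay in \emph{some} strip of width $a$, that is, to have range less than $a$. The limit is a uniquely determined Doob transform. In general the time horizon is a sum of many exponential variables. It may be taken deterministic for all compound Poisson processes and all processes with transition densities. We deduce limit theorems in a \emph{given} strip, for a uniform starting point and for the terminal position. By contrast, we exhibit a symmetric process with four jump sizes and a given strip in which, from almost every starting point, the conditioned laws do not converge.
\end{abstract}

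\section{Introduction}

Write $\mathbb D$ for the Skorokhod space of real c\`adl\`ag paths on $[0,\infty)$, $X$ for the canonical process and $\F_t=\sigma(X_s:s\le t)$. Under $\P_x$, the process $X$ is a non-constant L\'evy process issued from $x$ with L\'evy measure $\Pi$, and $\P=\P_0$. Its running extrema and its range are denoted by
\[
\oX_t=\sup_{s\le t}X_s,\qquad \uX_t=\inf_{s\le t}X_s,\qquad R_t=\oX_t-\uX_t .
\]
The term compound Poisson process always means one without drift.

Conditioning $X$ to stay in a half-line requires next to no hypotheses \cite{BD,C,CD}. The reason is that the harmonic function is supplied by fluctuation theory, as the renewal function of a ladder height subordinator. Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS} viewed this construction as the conditioning of that subordinator to remain in a strip, and carried out the latter conditioning for an arbitrary subordinator. This raises the question of whether an arbitrary \emph{L\'evy process} can be conditioned to remain in a strip. Survival is now exponentially unlikely, and no renewal function presents itself.

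The answer is known when there is enough structure. For Brownian motion one obtains Knight's taboo process \cite{Kn}, which also appears when Brownian motion is penalised by its range or its extrema \cite{Sch,RVY}. For one-sided jumps the problem is treated with scale functions by Bertoin \cite{B97} and Lambert \cite{La}; see also \cite{NY}. For two-sided jumps, the closest work is that of Kolb and Savov \cite{KS}, who obtain exponential ergodicity by showing that the killed semigroup is compact, under conditions such as absolute continuity of the transition probabilities. General criteria such as \cite{CV,Ve} rest on minorisation and Harnack inequalities. In the absence of smoothness these tools can fail. Already a compound Poisson process with two incommensurable jump sizes experiences an interval as a quasi-periodic environment.

We show that the answer in general depends on whether the position of the strip is prescribed. In Section \ref{sec:range} it is not, so that we condition on $\{R_t<a\}$. Our main result, Theorem \ref{thm:main}, states that the conditioned laws converge for every $a$ and every L\'evy process for which $\P(R_t<a)$ decays no faster than exponentially. By Lemma \ref{lem:finite}, this leaves out only the processes that are monotone once their jumps of modulus at least $a$ are deleted, which is essentially the case treated in \cite{KRS}. As in \cite{CD,KRS}, the general statement uses an independent random horizon, here a sum of $n\to\infty$ exponential variables. We obtain deterministic horizons whenever the law of $X_t$ is continuous in total variation. We do not settle the case of deterministic horizons for all remaining processes; see Remark \ref{rem:open}.

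In Section \ref{sec:fixed} the strip is $(0,a)$. For all but countably many $a$, we show that the conditioned process converges when its starting point is uniform, and that under irreducibility its terminal position has a limit law which is the same for all starting points. One would expect the conditioned process itself to converge from a fixed starting point. Theorem \ref{thm:counter} shows that this is false, even for an irreducible symmetric compound Poisson process. Non-convergence was known for specially constructed Markov chains \cite{Ke,JW}, but to our knowledge not for a L\'evy process in an interval.

The positive results come from a single principle. Split a path at whichever of its two overall extrema comes first. Given the rest of the path, the initial piece is the pre-infimum or the pre-supremum piece of a path with constrained range. These two pieces can be read off one and the same path, so they begin in the same way provided that both are long. Both are indeed long, for otherwise a subordinator-like sequence of ladder heights would have to stay in a strip at no more than exponential cost. This replaces compactness and irreducibility. Repeated splitting at extrema is in the spirit of \cite{NP} and of Levinson's recursion for Toeplitz matrices.

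\section{Conditioning a L\'evy process to have bounded range}\label{sec:range}

The function $t\mapsto\P(R_t<r)$ is non-increasing and submultiplicative. Hence, for $r>0$,
\begin{equation}\label{eq:lambda}
\lambda(r):=-\lim_{t\to\infty}\frac1t\log\P(R_t<r)\in(0,\infty]\quad\text{exists, and}\quad \P(R_t<r)\ge e^{-\lambda(r)t}.
\end{equation}
We fix $a>0$ and write $\lambda=\lambda(a)$.

\begin{lemma}\label{lem:finite}
We have $\lambda=\infty$ if and only if $X$ is not compound Poisson and the process $X'$ obtained by deleting its jumps of modulus at least $a$ is monotone.
\end{lemma}

\begin{proof}
If $X$ is compound Poisson then $\lambda\le\Pi(\R)$. Suppose that it is not. Then $0$ is regular for at least one open half-line, say $(0,\infty)$. If $X'$ is a subordinator, its Laplace exponent $\phi$ is unbounded and $\P(R_t<a)\le e^{\mu a-t\phi(\mu)}$ for all $\mu>0$, so $\lambda=\infty$.

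Let $X'$ be non-monotone. There is $b<a$ such that, for each $\varepsilon>0$ and suitable $t_\pm>0$, both of the events
\[
\{X_{t_+}>0,\ R_{t_+}<\varepsilon\},\qquad \{X_{t_-}<0,\ \oX_{t_-}<\varepsilon,\ \uX_{t_-}>-b\}
\]
have positive probability. For the first, use regularity. For the second, use a single jump if $\Pi$ charges $(-a,0)$. If it does not, then $X'$ has no negative jumps and enters $(-\infty,0)$ immediately \cite[Theorem VII.1]{B}. Take $3\varepsilon<a-b$ and concatenate such pieces, using the first kind exactly when the current position is non-positive. The path stays in $(-b-\varepsilon,2\varepsilon)$, at a cost that is exponential in time.
\end{proof}

For the rest of the paper we assume that $\lambda<\infty$.

\subsection{Definition of the conditioned process}

For $y=(y_1,y_2)\in[0,\infty)^2$ put $|y|=y_1+y_2$ and
\[
Y^y_t=\big(X_t-(\uX_t\wedge(-y_1)),\ (\oX_t\vee y_2)-X_t\big),\qquad Y=Y^0 .
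\]
Under $\P$ this is a Markov process started from $y$. The quantity $|Y^y_t|$ is non-decreasing in $t$, and $|Y_t|=R_t$. Let $\T=\{y:|y|<a\}$. Functions on $\T$ are extended by zero, and $K_tf(y)=\E[f(Y^y_t)]$ denotes the killed semigroup.

Call $h:\T\to[0,\infty)$ \emph{invariant} if it is bounded and measurable, $h(0)=1$, and $K_th=e^{-\lambda t}h$ for all $t\ge0$. Such a function defines a probability measure $\Q^h$ on $\mathbb D$ through
\begin{equation}\label{eq:doob}
\frac{\dd\Q^h}{\dd\P}\Big|_{\F_t}=e^{\lambda t}h(Y_t)\1_{\{R_t<a\}},\qquad t\ge0 .
\end{equation}
Let $\Gamma_n$ be a sum of $n$ independent exponential variables of an arbitrary rate $q>0$, independent of $X$. For deterministic horizons we use the assumption
\[
\tag{TV}\lim_{\delta\downarrow0}\ \sup_{B}|\P(X_{t+\delta}\in B)-\P(X_t\in B)|=0\qquad\text{for every }t>0 .
\]
It holds for all compound Poisson processes, and whenever $X_t$ has a density for each $t>0$.

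\begin{theorem}\label{thm:main}
There is an invariant function $h$ such that $\Q=\Q^h$ satisfies, for all $q>0$ and $s\ge0$,
\[
\lim_{n\to\infty}\ \sup_{A\in\F_s}\big|\P(A\mid R_{\Gamma_n}<a)-\Q(A)\big|=0 .
\]
If (TV) holds, then also
\[
\lim_{t\to\infty}\ \sup_{A\in\F_s}\big|\P(A\mid R_t<a)-\Q(A)\big|=0 .
\]
\end{theorem}

The heart of the matter is the following uniqueness statement. Put
\[
\rho=\sup\Big\{r\in[0,a]:\int_0^\infty e^{\lambda t}\,\P(R_t<r)\,\dd t<\infty\Big\}.
\]

\begin{theorem}\label{thm:unique}
All invariant functions $h$ define the same law $\Q=\Q^h$. Under this law $R_\infty=\rho$ almost surely.
\end{theorem}

We prove Theorem \ref{thm:unique} in Section \ref{sec:split} and Theorem \ref{thm:main} in Section \ref{sec:ratio}.

\subsection{Path decomposition at the extrema}\label{sec:split}

We work with c\`adl\`ag paths $\omega$ defined on a compact interval $[0,\zeta]$, and write $R$ for the range of the whole path. For $\theta\in\R$, define a measure on such paths by
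\[
\G^\theta[\Phi]=\int_0^\infty e^{\theta t}\,\E\big[\Phi(X_v:v\le t)\big]\,\dd t .
\]
By \eqref{eq:lambda}, $\G^\theta(R<a)$ is finite for $\theta<\lambda$ and infinite for $\theta=\lambda$.

Let $\ug$ be the last time $v$ at which $\omega(v)\wedge\omega(v-)=\inf\omega$. The \emph{pre-infimum path} $\omega'$ is $\omega$ restricted to $[0,\ug]$, with its final value set equal to $\inf\omega$. The \emph{post-infimum path} is $\omega''=\omega(\ug+\cdot)-\inf\omega$. We regard it as issued from $0$, possibly by an immediate jump, so that $R(\omega'')=\sup\omega''$. Then
\begin{equation}\label{eq:max}
R(\omega)=R(\omega')\vee R(\omega'').
\end{equation}
For any L\'evy process run up to an independent exponential time, the paths $\omega'$ and $\omega''$ are independent; see \cite{GP} and \cite[Lemma VI.6]{B}. In particular they are independent under the probability measure $\G^{-1}$. Let $\uD^\theta$ and $\uN^\theta$ be their laws under $\G^{-1}$, each multiplied by the density $e^{(\theta+1)\zeta}$. As lifetimes add up,
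\begin{equation}\label{eq:WH}
\text{the image of }\G^\theta\text{ under }\omega\mapsto(\omega',\omega'')\text{ is }\uD^\theta\otimes\uN^\theta .
\end{equation}
For $\theta\le\lambda$, both factors give mass at most $e^{(\lambda+1)s}$ to $\{\zeta\le s\}$. We define $\og$ and $\oD^\theta$ in the same way from the supremum.

Our first lemma says that the beginning of the path is largely insensitive to a weight placed on its end.

\begin{lemma}\label{lem:minor}
Let $\theta<\lambda$, $s\ge0$, and let $u\in[0,a)$ satisfy $\G^\theta(R\le u)>0$. For $A\in\F_s$ set
\[
\pi_{u,\theta}(A)=\G^\theta\big(A,\ \ug\wedge\og>s\mid R\le u\big).
\]
Then, for every bounded measurable $w:\T\to[0,\infty)$,
\[
\G^\theta[w(Y_\zeta);\,A,\ \zeta>s]\ \ge\ \pi_{u,\theta}(A)\,\G^\theta[w(Y_\zeta);\,R\ge u].
\]
\end{lemma}

\begin{proof}
For $r\in[u,a)$, \eqref{eq:max} and \eqref{eq:WH} give
\[
\underline d(r):=\G^\theta(A,\ \ug>s\mid R\le r)=\uD^\theta(A,\ \zeta>s\mid R\le r).
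\]
Define $\overline d(r)$ likewise, and let $d=\inf_{u\le r<a}\underline d(r)\wedge\overline d(r)$. We claim that, for every $w$,
\begin{equation}\label{eq:step}
\G^\theta[w(Y_\zeta);\,A,\ \ug\wedge\og>s,\ R\ge u]\ \ge\ d\ \G^\theta[w(Y_\zeta);\,R\ge u].
\end{equation}
On the event $\{R(\omega')\le R(\omega'')\}$ the supremum is reached by $\omega''$. Thus $\ug\le\og$ on this event, and both $R$ and $Y_\zeta$ are functions of $\omega''$. Fix $\omega''$, with $R(\omega'')=r\in[u,a)$, and integrate over $\omega'$ using \eqref{eq:WH}. Adding the requirement $A\cap\{\ug>s\}$ multiplies the integral by $\underline d(r)\ge d$. The complement of this event is the corresponding event for the supremum, intersected with $\{R>0\}$, and the same argument applies to it. This proves \eqref{eq:step}.

It remains to show that $d\ge\pi_{u,\theta}(A)$. Applying \eqref{eq:step} with $w(y)=\1_{\{u<|y|\le r\}}$, we find
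\[
\big(\underline d(r)\wedge\overline d(r)\big)\,\G^\theta(R\le r)\ \ge\ \pi_{u,\theta}(A)\,\G^\theta(R\le u)+d\ \G^\theta(u<R\le r).
\]
If $d<\pi_{u,\theta}(A)$, this gives
\[
\underline d(r)\wedge\overline d(r)\ \ge\ d+(\pi_{u,\theta}(A)-d)\,\frac{\G^\theta(R\le u)}{\G^\theta(R<a)}\qquad\text{for all }r\in[u,a),
\]
which contradicts the definition of $d$.
\end{proof}

To make use of this we need $\pi_{u,\theta}$ to have mass close to one, so both extrema must occur late.

\begin{lemma}\label{lem:late}
Let $B$ be a bounded interval of the form $[0,r)$ or $[0,r]$. If $\G^\lambda(R\in B)=\infty$, then $\uD^\lambda(R\in B)=\oD^\lambda(R\in B)=\infty$.
\end{lemma}

\begin{proof}
By symmetry it is enough to assume that $\uD^\lambda(R\in B)<\infty$ and deduce that $\G^\lambda(R\in B)<\infty$. By \eqref{eq:max} and \eqref{eq:WH},
\[
\G^\lambda(R\in B,\ \zeta-\ug\le1)\le e^{\lambda+1}\,\uD^\lambda(R\in B)<\infty .
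\]
The reversed process $(X_t-X_{(t-v)-}:v\le t)$ has the same law as $(X_v:v\le t)$ and the same range. Its supremum is reached during the first unit of time exactly when the infimum of $X$ is reached during the last. Therefore
\[
\int_1^\infty e^{\lambda t}\,\P(R_t\in B,\ \oX_t=\oX_1)\,\dd t<\infty .
\]
With $T=\inf\{t>1:X_t>\oX_1\}$, it follows that
\[
V:=\E\int_0^Te^{\lambda t}\1_{\{R_t\in B\}}\dd t<\infty,\qquad \E[e^{\lambda T};\,T<\infty,\ R_T\in B]\le1+\lambda V .
\]
Next, $X_T>0$ almost surely on $\{T<\infty\}$. This is clear if $0$ is regular for $(0,\infty)$, since then $\oX_1>0$. Otherwise, on $\{X_T=0\}$ the process would enter $(0,\infty)$ immediately after $T$, which the strong Markov property forbids. By dominated convergence we may thus choose $\mu>0$ such that
\[
\vartheta:=\E[e^{\lambda T-\mu X_T};\,T<\infty,\ R_T\in B]<1 .
\]
Let $T_0=0$, and let $T_{k+1}-T_k\ge1$ be the time $T$ computed for the increments of $X$ after $T_k$. On $\{R_t\in B,\ T_k\le t<T_{k+1}\}$, each of the $k+1$ pieces of the path has its range in $B$, and $X_{T_k}\le r$. The strong Markov property now yields $\G^\lambda(R\in B)\le e^{\mu r}V\sum_{k\ge0}\vartheta^k<\infty$.
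\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We first choose a set $U$ of levels. If $\G^\lambda(R<\rho)=\infty$, let $U=(0,\rho)$. Otherwise $\rho<a$, and we let $U=\{\rho\}$. In this second case $\G^\lambda(R\le\rho)=\infty$. Indeed, if it were finite, we would have $e^{\lambda t}\P(R_t<\rho+\varepsilon)<1$ for some $t,\varepsilon>0$. Submultiplicativity would then give $\G^\lambda(R<\rho+\varepsilon)<\infty$, contrary to the definition of $\rho$.

In both cases, every $u\in U$ satisfies $u<a$, $\G^\lambda(R\le u)>0$ and $\G^\lambda(R<u)<\infty$. Moreover, by Lemma \ref{lem:late}, $\uD^\lambda(R\le u)$ and $\oD^\lambda(R\le u)$ both have supremum $\infty$ over $u\in U$. By \eqref{eq:WH}, the total mass of $\pi_{u,\theta}$ is at least
\[
1-\frac{e^{(\lambda+1)s}}{\uD^\theta(R\le u)}-\frac{e^{(\lambda+1)s}}{\oD^\theta(R\le u)} .
\]
Given $s$ and $\varepsilon>0$, we can therefore fix $u\in U$ such that this mass exceeds $1-\varepsilon$ for all $\theta<\lambda$ close enough to $\lambda$.

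Let $h$ be invariant. By \eqref{eq:doob}, the measure $(\lambda-\theta)h(Y_\zeta)\,\G^\theta$ is the law under $\Q^h$ of the path stopped at an independent exponential time $\mathbf e$ of rate $\lambda-\theta$. In particular,
\begin{equation}\label{eq:reach}
\Q^h(R_{\mathbf e}<u)\le(\lambda-\theta)\,\|h\|_\infty\,\G^\lambda(R<u)\longrightarrow0\qquad\text{as }\theta\uparrow\lambda .
\end{equation}
Lemma \ref{lem:minor} with $w=h$ then shows that $\Q^h\ge(1-\varepsilon)\pi_{u,\theta}$ on $\F_s$ for $\theta$ close to $\lambda$. The right-hand side does not involve $h$ and has mass at least $(1-\varepsilon)^2$. Since $\varepsilon$ is arbitrary, any two of the laws $\Q^h$ agree on $\F_s$.

Finally, $\pi_{u,\theta}$ is carried by $\{R_s\le\rho\}$, so $R_\infty\le\rho$ almost surely under $\Q$. By \eqref{eq:reach}, $R_\infty\ge u$ almost surely for every $u\in U$.
\end{proof}

\subsection{Ratio limits}\label{sec:ratio}

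We treat the conditionings of Section \ref{sec:fixed} at the same time. Let
\[
\tau=\inf\{t\ge0:\uX_t\le0\text{ or }\oX_t\ge a\},
\]
which is almost surely the exit time from $(0,a)$. By a \emph{weight} we mean one of the following functions on $\T$: the constant $1$; the function $f_x(y)=\1_{\{y_1<a-x,\ y_2<x\}}$, where $0<x<a$; or the average $\bar f(y)=a^{-1}\int_0^af_x(y)\,\dd x=1-|y|/a$. For $y\in\T$ we have
\begin{align}
K_t1(y)&=\P(R_t<a,\ \oX_t<a-y_1,\ -\uX_t<a-y_2),\nonumber\\
K_tf_x(y)&=\P_x(\tau>t,\ y_2<X_t<a-y_1),\label{eq:reverse}
\end{align}
the second identity being obtained by time reversal. In each formula the two conditions involving $y$ cannot fail simultaneously when the first condition holds. Consequently, for every weight $f$,
\begin{equation}\label{eq:additive}
0\le K_tf(y)=K_tf(0)-F_t(y_1)-G_t(y_2),
\end{equation}
where $F_t$ and $G_t$ are non-decreasing and vanish at $0$.

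Set $K_t=0$ for $t<0$. Let $(\Theta_n)$ be non-negative times independent of $X$, possibly deterministic, and suppose that $Z_n:=\E[K_{\Theta_n}f(0)]>0$. We say that $(\Theta_n)$ is \emph{flat} for $f$ if, for each $s\in\R$,
\begin{equation}\label{eq:flat}
\sup_{y\in\T}\big|\E[K_{\Theta_n+s}f(y)]-e^{-\lambda s}\,\E[K_{\Theta_n}f(y)]\big|=o(Z_n).
\end{equation}

\begin{lemma}\label{lem:conv}
Suppose that $(\Theta_n)$ is flat for a weight $f$. Then an invariant function exists and, for every $s$, the measure $A\mapsto Z_n^{-1}\E[f(Y_{\Theta_n});\,A,\ \Theta_n\ge s]$ on $\F_s$ converges to $\Q$ in total variation.
\end{lemma}

\begin{proof}
Let $h_n=\E[K_{\Theta_n}f]/Z_n$. By \eqref{eq:additive} and Helly's theorem, any subsequence has a further subsequence along which $h_n$ converges at every point of $\T$. The limit $h$ satisfies $0\le h\le1=h(0)$. By \eqref{eq:flat}, $K_sh_n-e^{-\lambda s}h_n\to0$, so $h$ is invariant by bounded convergence.

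The measure in question has mass at most one. By \eqref{eq:flat} applied to $-s$, its density with respect to $\P$ converges along the subsequence to $e^{\lambda s}h(Y_s)$, which has mean one. Scheff\'e's lemma gives convergence to $\Q^h$ in total variation. By Theorem \ref{thm:unique}, the limit does not depend on the subsequence.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $f$ be a weight such that
\begin{equation}\label{eq:rate}
K_tf(0)=e^{-\lambda t+o(t)}\qquad\text{as }t\to\infty .
\end{equation}
Then $(\Gamma_n)$ is flat for $f$. If (TV) holds, so is every deterministic sequence tending to infinity.
\end{lemma}

The proof of the second part adapts the device of Kingman and Orey \cite{KO}, in which an exponential estimate is upgraded to a ratio limit by means of a binomial component of the time.

\begin{proof}
Throughout we use that $K_tf(y)\le\P(R_t<a)\le C_\xi e^{-(\lambda-\xi)t}$ for each $\xi>0$.

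Let $\gamma_n$ be the density of $\Gamma_n$. Then $\E[K_{\Gamma_n+s}f]=\int_0^\infty\gamma_n(t-s)K_tf\,\dd t$, and \eqref{eq:rate} gives $Z_n=(q/(q+\lambda))^ne^{o(n)}$. Fix $\eta>0$. By Cram\'er's bound for the Gamma distribution, the part of the integral where $|t/n-1/(q+\lambda)|>\eta$ is exponentially smaller than $Z_n$. On the remaining part,
\[
\gamma_n(t-s)/\gamma_n(t)=e^{qs}(1-s/t)^{n-1}=e^{-\lambda s}+O(\eta)+o(1).
\]
This proves the first claim.

Now assume (TV). By iteration, it suffices to prove \eqref{eq:flat} for all small $s=\delta>0$. We proceed in four steps.

\emph{Step 1: constants.} Let $b=1/(96(\lambda+1))$. If $X$ is compound Poisson, put $\varepsilon=0$. If not, then $X_b$ has no atoms. Indeed, by \cite[Theorem 27.4]{Sa} the only alternative is a compound Poisson process plus a non-zero drift, whose moving atom violates (TV). In this case choose $\varepsilon>0$ with $\P(|X_b-x|\le\varepsilon)\le1/4$ for all $x$.

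Choose $b'\in(0,b]$ with $\P(R_{2b'}>\varepsilon)\le1/8$. Let $\delta\le b'$ be so small that the laws of $X_{b'}$ and $X_{b'+\delta}$ are within $1/4$ in total variation. The measures $\mu_v=\P(X_v\in\cdot\,,\ R_v\le\varepsilon)$, for $v\in\{b',b'+\delta\}$, then have a minimum $\kappa$ of mass at least $1/2$.

\emph{Step 2: a binomial component.} Build $X$ from independent rounds of two legs each. The first leg runs the process for time $b$. A fair coin then selects $v\in\{b',b'+\delta\}$, and the second leg runs the process for time $v$. If the second leg has range at most $\varepsilon$ and increment $z$, mark it with probability $(\dd\kappa/\dd\mu_v)(z)$. Whatever the coin shows, the leg is marked and has increment in $\dd z$ with probability $\kappa(\dd z)$.

Fix $y\in\T$. Call a round \emph{free} if its second leg is marked and both coordinates of $Y^y$ are at least $\varepsilon$ when that leg begins. Such a leg acts on $Y^y$ only through its increment. Let $\mathcal S$ record the whole construction except for the coins and the interiors of the second legs of free rounds. Given $\mathcal S$, those coins are independent and fair. The value $Y_{(k)}$ of $Y^y$ after $k$ rounds is $\mathcal S$-measurable, and so is the number $N_k$ of free rounds among the first $k$. The $k$th round ends at time $\sigma_k+\delta B_k$, where $\sigma_k$ is $\mathcal S$-measurable and $B_k$ is conditionally binomial with parameters $N_k$ and $1/2$.

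Let $\phi(y',v)$ be $K_vf(y')$ times the probability that a round lasts longer than $v$, and put $\psi_n(t)=\sum_{k\ge0}\E[\phi(Y_{(k)},t-\sigma_k);\,N_k=n]$. Decomposing according to the number of rounds completed by time $t$, we get
\begin{equation}\label{eq:binom}
K_tf(y)=\sum_{0\le j\le n\le t/b}T_{n,j}(t),\qquad T_{n,j}(t)=\binom nj2^{-n}\psi_n(t-\delta j).
\end{equation}
Here $T_{n,j}(t)$ is the contribution of the event that exactly $n$ free rounds, $j$ of them long, have been completed by time $t$.

\emph{Step 3: negligible terms.} Suppose first that $\varepsilon>0$. With conditional probability at least $1/2$, a first leg ends at distance more than $\varepsilon$ from both extrema in force when it began. It has then either increased $|Y^y|$ by more than $\varepsilon$, or left both coordinates larger than $\varepsilon$. So, with conditional probability at least $1/4$, each round is free or increases $|Y^y|$ by more than $\varepsilon$. The second alternative occurs at most $a/\varepsilon$ times before $Y^y$ leaves $\T$. If $\varepsilon=0$, every marked round is free.

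At least $m=\lfloor t/(3b)\rfloor$ rounds are completed by time $t$. By the Azuma--Hoeffding inequality, the terms of \eqref{eq:binom} with $n<ct$, where $c=1/(25b)$, therefore sum to $O(e^{-m/32})=O(e^{-(\lambda+1)t})$.

Let $p=e^{\lambda\delta}/(1+e^{\lambda\delta})$, $j^*=\lfloor pn\rfloor$ and $t^*=t+\delta(j^*-j)\le2t$. By \eqref{eq:binom},
\[
T_{n,j}(t)=\frac{\binom nj}{\binom n{j^*}}\,T_{n,j^*}(t^*)\le C_\xi e^{-\lambda t+2\xi t}\,\frac{\binom nje^{\lambda\delta j}}{\binom n{j^*}e^{\lambda\delta j^*}} .
\]
The last fraction is a ratio of binomial probabilities with parameters $n$ and $p$. It is $O(\sqrt n\,e^{-2\eta^2n})$ when $|j/n-p|>\eta$. Taking $\xi$ small, we see that for each $\eta>0$ the terms with $n<ct$ or $|j/n-p|>\eta$ sum to $O(e^{-(\lambda+c')t})$ for some $c'>0$, uniformly in $y$. By \eqref{eq:rate}, this is $o(K_tf(0))$.

\emph{Step 4: the remaining terms.} For these,
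\[
T_{n,j+1}(t+\delta)=\frac{n-j}{j+1}\,T_{n,j}(t)=\big(e^{-\lambda\delta}+O(\eta)+o(1)\big)T_{n,j}(t).
\]
Sum over them, apply Step 3 at the times $t$ and $t+\delta$, and let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The weight $f=1$ satisfies \eqref{eq:rate} by \eqref{eq:lambda}. Apply Lemmas \ref{lem:flat} and \ref{lem:conv}. The event $\{\Theta_n<s\}$ has vanishing conditional probability, because the limit in Lemma \ref{lem:conv} has mass one.
\end{proof}

\section{Conditioning to stay in a given interval}\label{sec:fixed}

\subsection{Uniform starting point and terminal position}

The function $r\mapsto\lambda(r)$ is non-increasing, so it is left-continuous at all but countably many points. Write $\P_{\rm u}=a^{-1}\int_0^a\P_x\,\dd x$. We say that $X$ is \emph{irreducible} in $(0,a)$ if, for each $x\in(0,a)$ and each non-empty open interval $J\subset(0,a)$, we have $\P_x(X_t\in J,\ \tau>t)>0$ for some $t$.

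\begin{theorem}\label{thm:fixed}
Suppose that $\lambda(\cdot)$ is left-continuous at $a$.
\begin{itemize}
\item[(i)] The law of $X-X_0$ under $\P_{\rm u}(\,\cdot\mid\tau>\Gamma_n)$ converges to $\Q$ in total variation on each $\F_s$. If $X$ is symmetric or satisfies (TV), the same holds under $\P_{\rm u}(\,\cdot\mid\tau>t)$ as $t\to\infty$.
\item[(ii)] If $X$ is irreducible in $(0,a)$, then $\rho=a$. Moreover, for every $x\in(0,a)$, the law of $X_{\Gamma_n}$ under $\P_x(\,\cdot\mid\tau>\Gamma_n)$ converges weakly to the law of $\oX_\infty$ under $\Q$. If (TV) holds, $\Gamma_n$ may be replaced by $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Restricting $\P_{\rm u}$ to $\{\tau>t\}$ weights the law of the increments by $\bar f(Y_t)=(1-R_t/a)^+$. For $r<a$ we have $(1-r/a)\P(R_t<r)\le K_t\bar f(0)\le\P(R_t<a)$. Left-continuity therefore gives \eqref{eq:rate}, and Lemmas \ref{lem:flat} and \ref{lem:conv} apply.

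Let $X$ be symmetric. Its killed semigroup $(P_t)$ is self-adjoint on $L^2(0,a)$, so $aK_t\bar f(0)=\langle1,P_t1\rangle=\int e^{-vt}\,m(\dd v)$ for a finite measure $m$. By \eqref{eq:rate}, the support of $m$ has infimum $\lambda$. By \eqref{eq:reverse}, $aK_t\bar f(y)=\langle\varphi,P_t1\rangle$, where $\varphi$ is the indicator of $(y_2,a-y_1)$. Since $\|P_{t/2}\varphi\|^2\le\langle1,P_t1\rangle$, for $s>0$ we have
\[
\big|\langle\varphi,(P_{t+s}-e^{-\lambda s}P_t)1\rangle\big|^2\le\langle1,P_t1\rangle\int(e^{-vs}-e^{-\lambda s})^2e^{-vt}\,m(\dd v)=o\big(\langle1,P_t1\rangle^2\big).
\]
Thus deterministic times are flat for $\bar f$.

(ii) Fix $r\in(0,a)$ and put $\varepsilon=(a-r)/4$. For integers $0\le k\le r/\varepsilon$, let
\[
J_k=((k+2)\varepsilon,(k+3)\varepsilon),\qquad A_{k,t}=\{R_t\le r,\ k\varepsilon\le-\uX_t<(k+1)\varepsilon\}.
\]
These finitely many events cover $\{R_t\le r\}$. On $A_{k,t}$, and for $z$ in the closure $\bar J_k$, the path $z+X$ stays in $C=[\varepsilon,a-\varepsilon]$ up to time $t$. By irreducibility, each $J_k$ can be reached from $x$. Hence $\P_x(\tau>t)\ge c\,\P(R_t\le r)$, with $c>0$ independent of $t$. By left-continuity, $f_x$ satisfies \eqref{eq:rate}.

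Next we show that $\rho=a$. If not, there are $r<a$ and $k$ with $\int_0^\infty e^{\lambda t}\P(A_{k,t})\,\dd t=\infty$. Let $T=\inf\{t:R_t>r,\ X_t\in J_k\}$. For each $z\in C$, irreducibility provides $t$ with $\P_z(R_t>r,\ X_t\in J_k,\ \tau>t)>0$, and this probability is lower semicontinuous in $z$. By compactness, there are $t_0,c>0$ such that $\P_z(T\le t_0,\ T<\tau)\ge c$ for all $z\in C$. For $z\in\bar J_k$ and $0<\theta<\lambda$, the Markov property at time $t$ gives
\[
t_0\,\E_z[e^{\theta T};\,T<\tau]\ge\int_0^\infty e^{\theta t}\,\P_z(t\le T\le t+t_0,\ T<\tau)\,\dd t\ge c\int_0^\infty e^{\theta t}\,\P(A_{k,t})\,\dd t .
\]
For $\theta$ close to $\lambda$ we thus have $\E_z[e^{\theta T};\,T<\tau]\ge2$ on $\bar J_k$. As $X_T\in\bar J_k$, iteration yields $\E_z[e^{\theta\tau}]=\infty$. This contradicts $\P_z(\tau>t)\le\P(R_t<a)$.

Finally, let $\Theta_n$ be the horizon and set $X'_v=X_{\Theta_n}-X_{(\Theta_n-v)-}$. Under $\P_x(\,\cdot\mid\tau>\Theta_n)$, this is the L\'evy process issued from $0$ and weighted by $f_x(Y_{\Theta_n})$. By Lemmas \ref{lem:flat} and \ref{lem:conv}, its law converges to $\Q$ on each $\F_s$. On $\{\tau>\Theta_n\ge s\}$, the extrema and range of $X'$ satisfy $0<X_{\Theta_n}-\oX'_s<a-R'_s$. Let $n\to\infty$ and then $s\to\infty$, and recall that $R_\infty=a$ under $\Q$.
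\end{proof}

\begin{remark}\label{rem:open}
Some condition is needed for deterministic horizons. If $X_t-X_0=t-N_t$, where $N$ is a Poisson process, and $a>1$, then $X_t$ is deterministic modulo $1$ and the conclusion of (ii) fails along real $t\to\infty$. We do not know whether periodicity of this kind is the only obstruction in Theorems \ref{thm:main} and \ref{thm:fixed}.
\end{remark}

\subsection{A process that cannot be conditioned}

Write $\|\cdot\|_{\Z}$ for the distance to the nearest integer. The arithmetic condition below holds for almost every $\alpha$.

\begin{theorem}\label{thm:counter}
Let $\alpha\in(0,1)$ be irrational with $\liminf_{k\to\infty}k\|k\alpha\|_{\Z}=0$. Let $X$ be the compound Poisson process with
\[
\Pi=\delta_\alpha+\delta_{-\alpha}+\delta_{1-\alpha}+\delta_{\alpha-1}.
\]
There are uncountably many $a>1$ such that, for Lebesgue-almost every $x\in(0,a)$, the law of $X_1$ under $\P_x(\,\cdot\mid\tau>t)$ has no weak limit as $t\to\infty$.
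\end{theorem}

This process is symmetric and satisfies (TV), and it is irreducible in the intervals that we construct. For all but countably many of these widths, Theorems \ref{thm:main} and \ref{thm:fixed} therefore hold with deterministic horizons. The end of the conditioned path then converges in law from every starting point, while its beginning does so from almost none.

We prove the theorem by producing a Jacobi matrix, generated by a rotation, whose Lyapunov exponent is positive at the top of its spectrum. The estimate is a finite-volume form of the Thouless formula. Our condition on $\alpha$ is the one under which Damanik and Lenz \cite{DL} found codings of rotations that violate Boshernitzan's condition.

Let $\mathsf A$ be the adjacency operator on $\ell^2(\Z)$. For $B\subset\Z$ and $E>0$, put
\[
m_B=1+\1_B,\qquad J_B=m_B^{1/2}\mathsf A\,m_B^{1/2},\qquad E(B)=\|J_B\|\in[2,4],
\]
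\[
H_B=H_B(E)=E/m_B-\mathsf A=m_B^{-1/2}(E-J_B)\,m_B^{-1/2}.
\]
Since $J_B$ has non-negative entries, $E(B)$ is the top of its spectrum. It is increasing in $B$, invariant under translations, and equal to the supremum of $E(F)$ over finite $F\subset B$. If $E>E(B)$, then $H_B\ge(E-E(B))/2$. For $i\in B$, the formula for rank one perturbations then gives
\begin{equation}\label{eq:rankone}
\Big(1-\frac E2H_{B\setminus\{i\}}^{-1}(i,i)\Big)^{-1}=1+\frac E2H_B^{-1}(i,i)\le1+\frac E{E-E(B)} .
\end{equation}
The same holds for the restrictions of these operators to a finite interval containing $i$. In that case the left-hand side equals $\det H_{B\setminus\{i\}}/\det H_B$.

For an arc $I$ of the circle $\R/\Z$, let $B_x(I)=\{n:x+n\alpha\in I\}$. For $0\le\ell<1/2$, define
\[
E^\circ(\ell)=E(B_0((0,\ell))),\qquad E^\bullet(\ell)=E(B_0([0,\ell])),\qquad j(\ell)=E^\bullet(\ell)-E^\circ(\ell).
\]
Suppose that $F\subset\Z$ is finite and that $F\alpha$ lies in a closed arc of length $\ell$. Then a translate of $F$ lies in $B_0([0,\ell])$. Since orbits are dense, for any $x$ and $\ell'>\ell$ some translate also lies in $B_x((0,\ell'))$. It follows that
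\begin{equation}\label{eq:arcs}
E(F)\le E^\bullet(\ell)\le E^\circ(\ell')=E(B_x((0,\ell'))).
\end{equation}
We have $E^\circ(0)=2$. The positive sequence $3^{-|n|/2}$ is annihilated by $H_{\{0\}}(4/\sqrt3)$, so $E^\bullet(0)=4/\sqrt3$. In particular $j(0)>0$.

\begin{lemma}\label{lem:jump}
Suppose that $\ell\equiv n\alpha\pmod1$ for some $n\in\Z$ and that $j(\ell)>0$. For every $\eta>0$ there is $\delta\in(0,\eta)$ such that $\ell+\delta\in\Z\alpha+\Z$, $j(\ell+\delta)>0$ and
\[
\delta\log\big(1+4/j(\ell+\delta)\big)<\eta .
\]
\end{lemma}

\begin{proof}
Constants may depend on $\ell$ and $\alpha$. Choose coprime integers $k\ne0$ and $p$ with $\delta=k\alpha-p>0$ and $|k|\delta$ as small as we please. Then
\begin{equation}\label{eq:sep}
\|i\alpha\|_{\Z}\ge\delta\qquad\text{for }0<|i|<1/(2\delta).
\end{equation}
Indeed, if $|i\alpha-p'|<\delta$, then $|ip-kp'|<(|k|+|i|)\delta<1$. So $(i,p')$ is an integer multiple of $(k,p)$, which forces $|i\alpha-p'|\ge\delta$, a contradiction.

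We first bound $E^\bullet(\ell+\delta)$ from below. The sets $B=B_0((0,\ell))$ and $B^\bullet=B_0([0,\ell])$ differ only at the sites $0$ and $n$, and $j(\ell)>0$. By Weyl's theorem, $E^\bullet(\ell)$ is an eigenvalue of $J_{B^\bullet}$, with a non-negative unit eigenvector $\varphi$. The eigenvalue equation gives $\varphi(i\pm1)\le4\varphi(i)$, so that $\varphi(i)\ge c\,4^{-|i|}$. The set $B_0([0,\ell+\delta])$ contains $B^\bullet$ and the new site $n+k$. Using $\varphi$ as a test vector, we obtain
\begin{equation}\label{eq:lower}
E^\bullet(\ell+\delta)\ge E^\bullet(\ell)+c'\,16^{-|k|}.
\end{equation}

We now bound $E^\circ(\ell+\delta)$ from above. Let $S=B_0([\ell,\ell+\delta))$ and $L=\lfloor1/(4\delta)\rfloor$, where we may assume that $L>|n|$. By \eqref{eq:sep}, distinct sites of $S$ are more than $L$ apart. For $i\in S$, put $F_i=\{i\}\cup(B\cap[i-L,i+L])$. Then $F_i\alpha$ lies in a closed arc of length $\ell$. Otherwise some $i'\in F_i$ would satisfy $(i-i'-n)\alpha\in(0,\delta)$ modulo $1$, contradicting \eqref{eq:sep}. Hence $E(F_i)\le E^\bullet(\ell)$ by \eqref{eq:arcs}.

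Take $E=E^\bullet(\ell)+\varepsilon$ with $0<\varepsilon\le1$, and let $\vartheta=E^\circ(\ell)/E^\bullet(\ell)<1$. In the expansion
\[
H_B^{-1}=\sum_{v\ge0}E^{-v-1}m_B^{1/2}J_B^v\,m_B^{1/2},
\]
the $v$th term has non-negative entries and norm at most $\vartheta^v$, and it is a sum over nearest-neighbour paths with $v$ steps. Therefore, for $i\in S$,
\[
0\le H_B^{-1}(i,i')\le C\vartheta^{|i-i'|},\qquad H_B^{-1}(i,i)\le H_{F_i\setminus\{i\}}^{-1}(i,i)+C\vartheta^L .
\]
By \eqref{eq:rankone}, $\frac E2H_{F_i\setminus\{i\}}^{-1}(i,i)\le1-\varepsilon/6$. The restriction to $S\times S$ of the symmetric matrix $\frac E2H_B^{-1}$ thus has row sums at most $1-\varepsilon/6+C'\vartheta^L$. For $\varepsilon=6C'\vartheta^L$ its norm is at most one, which means that $H_{B\cup S}=H_B-\frac E2\1_S\ge0$. Hence
\[
E^\circ(\ell+\delta)\le E(B\cup S)\le E^\bullet(\ell)+6C'\vartheta^L .
\]
As $|k|\delta\to0$, we have $L/|k|\to\infty$. Together with \eqref{eq:lower}, this gives $j(\ell+\delta)\ge\frac12c'\,16^{-|k|}$ once $|k|\delta$ is small enough. The lemma follows.
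\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: choice of the width.} Starting from $\ell_0=0$, use Lemma \ref{lem:jump} to choose $\ell_k=\ell_{k-1}+\delta_k$ in such a way that
\[
\beta:=\sum_{k\ge1}\delta_k<\alpha\wedge(1-\alpha),\qquad\sum_{k\ge1}\delta_k\log\big(1+4/j(\ell_k)\big)<\tfrac12\log3 .
\]
At each stage we can allow two different values of $\delta_k$, and make all later increments so small that the resulting limits differ. This produces uncountably many $\beta$. Fix one of them, and set $a=1+\beta$ and $E=E^\circ(\beta)\in[4/\sqrt3,4]$.

For $\ell\in(\ell_{k-1},\ell_k)$, \eqref{eq:arcs} gives $E-E^\bullet(\ell)\ge j(\ell_k)$. Hence the function
\[
\chi(\ell)=\1_{(0,\beta)}(\ell)\log\Big(1+\frac4{E-E^\bullet(\ell)}\Big)
\]
on the circle has integral less than $\frac12\log3$.

\emph{Step 2: growth of determinants.} Let $D_N(x)$ be the determinant of the restriction of $H_{B_x((0,\beta))}(E)$ to $\{1,\dots,N\}$. Since $E\ge\sqrt3+1/\sqrt3$, the corresponding determinant for $H_\emptyset(E)$ is at least $3^{N/2}$. Add the sites $i\in B_x((0,\beta))\cap[1,N]$ one at a time, in increasing order of $x+i\alpha\in(0,\beta)$. By \eqref{eq:rankone} and \eqref{eq:arcs}, adding $i$ lowers the logarithm of the determinant by at most $\chi(x+i\alpha)$. Birkhoff's theorem then shows that, for almost every $x$,
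\begin{equation}\label{eq:growth}
\liminf_{N\to\infty}\frac1N\log D_N(x)\ge\tfrac12\log3-\int\chi>0 .
\end{equation}

\emph{Step 3: reduction to ratios.} A point $z$ of the circle has $m(z)=1+\1_{(0,\beta)}(z)$ representatives in $(0,a)$. Because $\beta<\alpha\wedge(1-\alpha)$, from any $x\in(0,a)$ each representative of $x\pm\alpha$ is reached by exactly one of the four jumps. Every other jump leaves the interval. In particular $X$ is irreducible. Moreover, $Z_t(x)=\P_x(\tau>t)$ depends only on $x$ modulo $1$, and
\begin{equation}\label{eq:ode}
\partial_tZ_t(x)=m(x+\alpha)Z_t(x+\alpha)+m(x-\alpha)Z_t(x-\alpha)-4Z_t(x).
\end{equation}
Since $Z_t$ decreases in $t$, conditioning on the first jump gives $Z_t(x\pm\alpha)\le5Z_t(x)$ for $t\ge1$. We also have $e^{-4}Z_{t-1}\le Z_t\le Z_{t-1}$.

For $t\ge2$, the conditioned law of $X_1$ assigns to a representative $z$ of $x+n\alpha$ the mass
\[
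\P_x(X_1=z,\ \tau>1)\,\frac{Z_{t-1}(x+n\alpha)}{Z_t(x)}\le\frac{e^4\,20^{|n|}}{|n|!}.
\]
This bound is summable, so weak convergence of the law forces each of these masses to converge. It then follows that $x$ belongs to
\[
\mathcal X=\Big\{x\in\R/\Z:\ h_n(x):=\lim_{t\to\infty}\frac{Z_t(x+n\alpha)}{Z_t(x)}\text{ exists for all }n\in\Z\Big\}.
\]
This set is measurable and invariant under the rotation, so its measure is $0$ or $1$. Suppose, for a contradiction, that it is $1$.

\emph{Step 4: the contradiction.} The function $g=\log h_1$ is bounded. By symmetry $Z_t(\beta-x)=Z_t(x)$, whence $g(\beta-\alpha-x)=-g(x)$ and $\int g=0$. By Birkhoff's theorem, for almost every $x$,
\[
\log h_n(x)=\sum_{i=0}^{n-1}g(x+i\alpha)=o(n)\qquad\text{as }n\to+\infty .
\]
Fix such an $x$ that also satisfies \eqref{eq:growth}. Put $B=B_x((0,\beta))$ and $u_n=m(x+n\alpha)h_n(x)>0$. By \eqref{eq:ode},
\[
\partial_t\log Z_t(x+n\alpha)\longrightarrow\frac{u_{n+1}+u_{n-1}}{h_n(x)}-4 .
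\]
The limit does not depend on $n$, because the ratios defining $h_n(x)$ stay bounded away from $0$ and $\infty$. Write it as $E'-4$. Then $H_B(E')u=0$, and as $u$ is positive, Schur's test gives $E'\ge E(B)=E$.

Thus $D_N(x)$ is at most the corresponding determinant of $H_B(E')$. The latter is the value at $N+1$ of the solution of $H_B(E')w=0$ with $w_0=0$ and $w_1=1$. Expressing this solution in terms of $u$, we obtain
\[
D_N(x)\le u_0u_{N+1}\sum_{n=0}^N\frac1{u_nu_{n+1}}=e^{o(N)}.
\]
This contradicts \eqref{eq:growth}, so $\mathcal X$ is a null set.
\end{proof}

\end{document}
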